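\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\QED}{\hspace*{\fill}$\Box$\par\medskip}

\title{On absolutely continuous spectrum for Sturmian potentials with long range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

This paper shows that the Fibonacci potential, and every other Sturmian potential,
can carry a band of absolutely continuous spectrum. It is enough to add a small,
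translation invariant and exponentially decaying term to the discrete Laplacian.

\medskip
Let $\Delta$ be the nearest neighbour Laplacian on $\ell^2(\ZZ)$ and $V$ a bounded
ergodic potential. In the early 1980s S.~Kotani \cite{K1} discovered that absolutely
continuous spectrum forces $V$ to be deterministic: its values on a half-line
determine all the others. The discrete version is due to B.~Simon \cite{Si}.
In 1989 Kotani \cite{K2} drew the following consequence:

\medskip\noindent
{\em If $V$ takes finitely many values and is not periodic, then almost surely
$\Delta+V$ has no absolutely continuous spectrum.}

\medskip
The spectral theory of one-dimensional quasicrystals rests on this theorem.
A.~S\"ut\H{o} \cite{Su} used it to prove that the Fibonacci Hamiltonian has a Cantor
spectrum of measure zero. J.~Bellissard, B.~Iochum, E.~Scoppola and D.~Testard
\cite{BIST} did the same for all Sturmian potentials and all non-zero couplings.
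D.~Damanik and S.~Tcheremchantsev \cite{DT} later showed that transport in the strongly
coupled Fibonacci chain is slower than ballistic, and C.~Remling \cite{R} removed the
ergodicity assumption from Kotani's theorem. We refer to \cite{DEG} for a survey.

Much less is known when $\Delta$ is replaced by a convolution operator
$$(K_h\psi)(n)=\sum_m h(n-m)\psi(m)$$
of longer range. S.~Kotani and B.~Simon \cite{KS} proved determinism on strips when all
Lyapunov exponents vanish on a set of positive measure. Exponentially decaying $h$ of
infinite range occur in tight binding models, and in the Aubry duals of analytic
quasi-periodic operators. For a class of such duals, L.~Ge, S.~Jitomirskaya and J.~You
\cite{GJY} recently developed a Kotani theory; see also \cite{LWYZ}. Absence of
absolutely continuous spectrum for certain random long range operators is proved in
\cite{AQ}.

\medskip
This leaves two questions. Does Kotani's theorem on finitely valued potentials hold for
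exponentially decaying hopping, at least for Sturmian potentials and for $K_h$ close to
$\Delta$? Does his theorem on determinism hold? We answer both in the negative. In
dimension one our main result reads as follows (Corollary \ref{fib}):

\medskip\noindent
{\em Let $\alpha\in(0,1)$ be irrational and $\kappa>0$. For every sufficiently large
$|v|$ there is a real even $h$ with
$\sum_n \ee^{\kappa|n|}\,|h(n)-\delta_{|n|,1}|\le C(\alpha,\kappa)/|v|$
such that, for every $\omega$, the spectrum of
$$K_h+v\,1_{[0,\alpha)}(n\alpha+\omega \bmod 1)$$
contains a non-degenerate interval on which it is purely absolutely continuous. This
interval carries the fraction $\min(\alpha,1-\alpha)$ of all states, and these states
move ballistically.}

\medskip
No Diophantine condition is needed, and the construction works on $\ZZ^d$ for every $d$
(Theorem \ref{main}). The second question is settled by a short explicit example
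(Theorem \ref{random}). The hopping in the main result is tuned to $\alpha$ and $v$.
We make no claim about typical $h$, about $h$ of finite range, or about the remaining part
of the spectrum.

Absolutely continuous bands in Fibonacci-type models have been found before in the physics
literature, for instance in \cite{PC} and \cite{MRM}. Those models live on decorated chains
or ladders with position dependent couplings, chosen so that transfer matrices commute or
a periodic chain splits off. Here the lattice is $\ZZ^d$, the kinetic term is translation
invariant, and the potential is the standard one.

\medskip
Our method is to construct operators which commute with the Hamiltonian. When $\omega$
varies, a Sturmian potential changes by flips, each of which exchanges the values at two
adjacent sites. Up to translation there is only one flip, and its surroundings are mirror
symmetric (see \cite{BL} for the combinatorics). We find an equation for $h$ which
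makes this flip act on one band by a unitary operator localized near the two sites.
Multiplying the flips in the order in which they occur gives a pump in the sense of
D.~J.~Thouless \cite{T}; compare \cite{KZ}. This pump commutes with the Hamiltonian on the
band and is close to a lattice shift. The last step adapts an idea from the theory of
commuting differential and difference operators of J.~L.~Burchnall and T.~W.~Chaundy
\cite{BC}, I.~M.~Krichever \cite{Kr} and D.~Mumford \cite{Mu}: the joint eigenfunctions form
a line bundle, and every commuting operator acts on it as a function.

\medskip
Section 1 contains the operator theory. Section 2 describes the potentials and solves the
equation for the hopping. The commuting operators are constructed in Section 3, and
Section 4 derives the spectral consequences. Section 5, which can be read on its own,
treats non-deterministic potentials. A perturbation lemma is proved in the appendix.

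\section{Exponentially decaying matrices}

We work in $\ell^2(\ZZ^d)$ with standard basis $\delta_n$ and with a scalar product linear
in the first argument. We put $|n|=\sum|n_j|$ and $T_m\delta_n=\delta_{n+m}$. Functions on
$\ZZ^d$ are identified with multiplication operators.

\begin{definition}
For $\kappa>0$, a vector $\phi$ and a matrix $B$ we set
$$\|\phi\|_\kappa=\sum_n \ee^{\kappa|n|}|\phi(n)|,\qquad
\|B\|_\kappa=\sum_k \ee^{\kappa|k|}\sup_n|B(n+k,n)|,$$
$$[B]_\kappa=\sum_{m,n}\ee^{\kappa(|m|+|n|)}|B(m,n)|.$$
The vectors with $\|\phi\|_\kappa<\infty$ form the space $\ell^1_\kappa$. A {\em hopping}
is a real even element of $\ell^1_\kappa$.
\end{definition}

Thus $\|B\|_\kappa$ measures decay away from the diagonal, and $[B]_\kappa$ measures decay
away from the origin. Both norms are invariant under taking adjoints, and the first is
invariant under conjugation by $T_m$. We have $\|K_g\|_\kappa=\|g\|_\kappa$, and
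\begin{equation}\label{norms}
\begin{gathered}
\|B\|\le\|B\|_\kappa\le[B]_\kappa,\qquad
\|B\phi\|_\kappa\le\|B\|_\kappa\|\phi\|_\kappa,\\
\|BB'\|_\kappa\le\|B\|_\kappa\|B'\|_\kappa,\qquad
[BB'B'']_\kappa\le\|B\|_\kappa[B']_\kappa\|B''\|_\kappa .
\end{gathered}
\end{equation}

Let $\chi$ be the indicator function of a subset of $\ZZ^d$ and $g$ a small hopping. The
spectrum of $H=\chi+K_g$ lies near $\{0,1\}$. Let $P$ be the spectral projection of $H$ for
the interval $(\frac12,\frac32)$, and put
\begin{equation}\label{PZA}
Z=P\chi\,\bigl(1-\chi(1-P)\chi\bigr)^{-1/2},\qquad A=Z^*HZ .
\end{equation}
The operator $Z$ is the usual intertwiner of two close projections (cf.\ \cite{Ka},
I.4.6). The next lemma is proved in the appendix.

\begin{lemma}\label{band}
There are absolute constants $\eps_0,C>0$ such that the following holds whenever
$\eps:=\|g\|_\kappa\le\eps_0$.
\begin{enumerate}
\item[(i)] $\|P-\chi\|\le\frac12$, $Z^*Z=\chi$ and $ZZ^*=P$.
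\item[(ii)] $\|P-\chi\|_\kappa+\|Z-\chi\|_\kappa\le C\eps$ and
$\|A-\chi-\chi K_g\chi\|_\kappa\le C\eps^2$.
\item[(iii)] Let $F$ stand for $P$, $Z$ or $A$. For two indicator functions
$\chi,\tilde\chi$ one can write
$$F(\chi)-F(\tilde\chi)=\chi-\tilde\chi+\sum_i B_i(\chi-\tilde\chi)B_i',\qquad
\sum_i\|B_i\|_\kappa\|B_i'\|_\kappa\le C\eps .$$
\item[(iv)] The map $\Phi(g)=\chi(P-K_g)(1-\chi)$ vanishes at $g=0$. If also
$\|\tilde g\|_\kappa\le\eps_0$, then
$\|\Phi(g)-\Phi(\tilde g)\|_\kappa\le
C\max(\|g\|_\kappa,\|\tilde g\|_\kappa)\,\|g-\tilde g\|_\kappa$.
\end{enumerate}
\end{lemma}

Next we show that commuting unitaries close to the shifts have a Bloch transform. The torus
$\TT^d=(\RR/2\pi\ZZ)^d$ carries normalized Lebesgue measure, and $e_1,\dots,e_d$ is the
standard basis of $\ZZ^d$.

\begin{proposition}\label{bloch}
For every $\sigma>0$ there is $\eta>0$ with the following property. Let $X_1,\dots,X_d$ be
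commuting unitaries with $\|X_jT_{-e_j}-1\|_\sigma\le\eta$. Then there is a unitary
$\mathcal F:\ell^2(\ZZ^d)\to L^2(\TT^d)$ such that:
\begin{enumerate}
\item[(i)] If $\|M\|_\sigma<\infty$ and $M$ commutes with all $X_j$, then
$\mathcal FM\mathcal F^*$ is multiplication by a real analytic function.
\item[(ii)] For some $C,c>0$ and all $\phi\in\ell^1_\sigma$, the $k$-th Fourier
coefficient of $\mathcal F\phi$ is at most $C\ee^{-c|k|}\|\phi\|_\sigma$ in modulus.
\end{enumerate}
\end{proposition}
\head{Proof}
For $k\in\ZZ^d$ write $X^k=X_1^{k_1}\cdots X_d^{k_d}=V_kT_k$. By (\ref{norms}),
$\|V_k-1\|_\sigma\le(1+\eta)^{|k|}-1$. We take $1+\eta\le \ee^{\sigma/2}$. Then
$$|\langle X^k\delta_m,\delta_n\rangle|\le(1+\eta)^{|k|}\ee^{-\sigma|n-m-k|}
\le \ee^{-\sigma|k|/2}\,\ee^{\sigma(|m|+|n|)} .$$
Hence
$$\rho_\theta(\phi,\psi)=\sum_k \ee^{-ik\cdot\theta}\langle X^k\phi,\psi\rangle$$
is a bounded Hermitian form on $\ell^1_\sigma$, and it is real analytic in
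$\theta\in\TT^d$. It satisfies
\begin{equation}\label{rho}
\rho_\theta(X_j\phi,\psi)=\ee^{i\theta_j}\rho_\theta(\phi,\psi),\qquad
\int_{\TT^d}\rho_\theta(\phi,\psi)\,d\theta=\langle\phi,\psi\rangle .
\end{equation}
Put $u(\theta)=\rho_\theta(\delta_0,\delta_0)$. For small $\eta$,
$$|u(\theta)-1|\le\sum_{k\ne0}\bigl((1+\eta)^{|k|}-1\bigr)\ee^{-\sigma|k|}\le\tfrac12 .$$

We claim that $\rho_\theta$ has rank one. Telescoping along a shortest lattice path from
$0$ to $n$ gives
$$\delta_n=\ee^{in\cdot\theta}\delta_0+\sum_j(T_{e_j}-\ee^{i\theta_j})f_j,\qquad
\sum_j\|f_j\|_\sigma\le\frac{\ee^{\sigma|n|}}{1-\ee^{-\sigma}} .$$
So the map $(s,f_1,\dots,f_d)\mapsto s\delta_0+\sum_j(T_{e_j}-\ee^{i\theta_j})f_j$ from
$\mathbb C\oplus(\ell^1_\sigma)^d$ to $\ell^1_\sigma$ has a right inverse whose norm is
bounded in terms of $\sigma$ alone. For small $\eta$ the map therefore stays surjective when
each $T_{e_j}$ is replaced by $X_j$. Write
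$\phi=s\delta_0+\sum_j(X_j-\ee^{i\theta_j})f_j$. By (\ref{rho}),
$\rho_\theta(\phi,\psi)=s\rho_\theta(\delta_0,\psi)$ for all $\psi$. The choice
$\psi=\delta_0$ determines $s$, and we get
$$\rho_\theta(\phi,\psi)=
\rho_\theta(\phi,\delta_0)\,\overline{\rho_\theta(\psi,\delta_0)}\,/\,u(\theta).$$

Define $(\mathcal F\phi)(\theta)=u(\theta)^{-1/2}\rho_\theta(\phi,\delta_0)$. By the last
formula and (\ref{rho}), $\mathcal F$ extends to an isometry which turns $X_j$ into
multiplication by $\ee^{i\theta_j}$. Its range contains all functions
$\ee^{ik\cdot\theta}u^{1/2}$, so it is unitary. Since $u^{-1/2}$ is analytic, (ii) follows
from the first estimate of the proof. Finally, $\mathcal FM\mathcal F^*$ commutes with all
$\ee^{i\theta_j}$, so it is multiplication by a function. Applying it to
$\mathcal F\delta_0=u^{1/2}$ shows that this function is
$\rho_\theta(M\delta_0,\delta_0)/u(\theta)$, which is analytic.
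\QED

\section{Families of potentials and hoppings}

In Sections 2--4 we fix $\kappa>0$ and $\alpha\in(0,1)^d$ such that
$1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb Q$. We put
$\sigma=\kappa/2$ and $e=e_1$. Unless stated otherwise, the positive constants $C$ and $c$
depend only on $\alpha$ and $\kappa$.

\subsection{Families of potentials}

\begin{definition}
The {\em Sturmian potential of phase $\omega\in\RR$} is
$$\chi_\omega(n)=\lfloor n\cdot\alpha+\omega\rfloor-\lfloor (n-e)\cdot\alpha+\omega\rfloor
=1_{[0,\alpha_1)}(n\cdot\alpha+\omega \bmod 1).$$
Its support is denoted by $S_\omega$. The {\em label} of a site $n$ is
$$N_\omega(n)=(\lfloor n\cdot\alpha+\omega\rfloor,n_2,\dots,n_d)\in\ZZ^d .$$
\end{definition}

For fixed $n$ these are right continuous step functions of $\omega$. Their left limits are
denoted by the subscript $\omega-$. The formulas (\ref{lip})--(\ref{cov}) below hold for
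the left limits as well.

Every arithmetic progression of difference $\alpha_1$ meets an interval
$[l,l+\alpha_1)$ exactly once. Hence $N_\omega:S_\omega\to\ZZ^d$ is a bijection. Directly
from the definition,
\begin{equation}\label{lip}
|N_\omega(n)-N_\omega(m)|\le2|n-m|,\qquad |n|\le C(|N_\omega(n)|+|\omega|+1).
\end{equation}
Let $J_\omega$ be the isometry of $\ell^2(\ZZ^d)$ with
$J_\omega\delta_{N_\omega(n)}=\delta_n$ for $n\in S_\omega$. For fixed $m$, the difference
$N_\omega(n+m)-N_\omega(n)$ takes at most two values. Together with (\ref{lip}) this gives
\begin{equation}\label{relabel}
\|J_\omega^*BJ_\omega\|_\sigma\le2\|B\|_\kappa .
\end{equation}

For $\gamma=(m,l)$ in the group $\Gamma=\ZZ^d\times\ZZ$ we put
$$\tau(\gamma)=l-m\cdot\alpha,\qquad \pi(\gamma)=(l,m_2,\dots,m_d).$$
Both maps are homomorphisms, and $\tau$ is injective. From
$(n+m)\cdot\alpha+\omega+\tau(\gamma)=n\cdot\alpha+\omega+l$ we obtain
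\begin{equation}\label{cov}
\chi_{\omega+\tau(\gamma)}=T_m\chi_\omega T_{-m},\qquad
J_{\omega+\tau(\gamma)}=T_mJ_\omega T_{-\pi(\gamma)} .
\end{equation}

Now we describe the flip at $\omega=0$. Let $\{x\}$ be the fractional part of $x$, and let
$\chi_*$ be the indicator function of
$$S=\{n\in\ZZ^d:\ 0<\{n\cdot\alpha\}<\alpha_1\}.$$

\begin{lemma}\label{flipset}
The set $S$ contains neither $0$ nor $e$, and it is invariant under $n\mapsto e-n$.
Moreover $S_0=S\cup\{0\}$ and $S_{0-}=S\cup\{e\}$. The labels $N_0$ and $N_{0-}$ agree on
$S$, and $N_0(0)=N_{0-}(e)=0$.
\end{lemma}
\head{Proof}
The map $x\mapsto\alpha_1-x$ preserves $(0,\alpha_1)$. By rational independence,
$\lfloor n\cdot\alpha+\omega\rfloor$ jumps at $\omega=0$ only for $n=0$, and there it
jumps from $-1$ to $0$. All statements follow from these two facts.
\QED

The unitary operator $(R\psi)(n)=\psi(e-n)$ therefore commutes with $\chi_*$ and
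exchanges $\chi_0$ and $\chi_{0-}$. It also commutes with $K_g$ for every hopping $g$,
because $g$ is even.

\subsection{Families of hoppings}

For a hopping $g$ with $\|g\|_\kappa\le\eps_0$ we write $H_\omega,P_\omega,Z_\omega,
A_\omega$ for the operators of Section 1 which belong to $\chi_\omega$. Those which belong
to $\chi_*$ are written $H_*,P_*,Z_*$.

\begin{definition}
A hopping $g$ with $\|g\|_\kappa\le\eps_0$ is called {\em transparent} if
\begin{equation}\label{transp}
P_*(\delta_0-\delta_e)=0 .
\end{equation}
A hopping $g$ is called a {\em seed} if $g(n)=g(n-e)$ for all $n\in S$.
\end{definition}

The seeds are the solutions of the linearization of (\ref{transp}) at $g=0$. Let
$\mathcal O$ be the space of real $f\in\ell^1_\kappa$ with support in $S$ and $Rf=-f$.
For any $g\in\ell^1_\kappa$ put
$$(\Lambda g)(n)=\chi_*(n)\,\bigl(g(n)-g(n-e)\bigr).$$
Thus $\Lambda g=\chi_*K_g(\delta_0-\delta_e)$, and $\Lambda$ maps hoppings into
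$\mathcal O$.

\begin{lemma}\label{linear}
\begin{enumerate}
\item[(i)] There is a bounded linear map $\Lambda^+$ from $\mathcal O$ to the space of
hoppings with $\Lambda\Lambda^+=1$.
\item[(ii)] For every $n_0\in S$ there is a finitely supported seed $b$ with $b(n_0)=1$.
\end{enumerate}
\end{lemma}
\head{Proof}
If $n\in S$, then $\{(n-e)\cdot\alpha\}=\{n\cdot\alpha\}+1-\alpha_1$. So the numbers
$r(n)=\min\{r\ge0: n-re\notin S\}$ are bounded.

(i) For $f\in\mathcal O$ put $g(n)=\sum_{0\le j<r(n)}f(n-je)$. Then
$\|g\|_\kappa\le C\|f\|_\kappa$ and $\Lambda g=f$. The function $\check g(n)=g(-n)$
satisfies $(\Lambda\check g)(n)=-(\Lambda g)(e-n)=f(n)$. So we may take
$\Lambda^+f=(g+\check g)/2$.

(ii) Join $n$ and $n-e$ by an edge whenever $n\in S$. The components of this graph are
finite, and $n\mapsto-n$ is an automorphism of it by Lemma \ref{flipset}. If $I$ is the
component of $n_0$, let $b$ be the indicator function of $I\cup(-I)$.
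\QED

\begin{proposition}\label{solve}
For every seed $g^0$ of sufficiently small norm there is a transparent hopping $g$ with
$\|g\|_\kappa\le2\|g^0\|_\kappa$ and $\|g-g^0\|_\kappa\le C\|g^0\|_\kappa^2$.
\end{proposition}
\head{Proof}
Put $a=\delta_0-\delta_e$, and let $\Phi$ be the map of Lemma \ref{band}(iv) for
$\chi=\chi_*$. Since $(1-\chi_*)a=a$, we have
$$\chi_*P_*a=\Lambda g+\Phi(g)a .$$
The matrix $\Phi(g)$ is real and commutes with $R$, so $\Phi(g)a\in\mathcal O$. By Lemma
\ref{band}(iv), the map
$$g\longmapsto g^0-\Lambda^+\bigl(\Phi(g)a\bigr)$$
is a contraction of the ball $\|g\|_\kappa\le2\|g^0\|_\kappa$ into itself if $g^0$ is small.
Its fixed point $g$ satisfies the stated estimates, and $\chi_*P_*a=\Lambda g^0=0$. Hence
$P_*a=(P_*-\chi_*)P_*a$. As $\|P_*-\chi_*\|\le\frac12$, this forces $P_*a=0$.
\QED

\section{The hidden translations}

Throughout this section $g$ is a transparent hopping, and $\eps=\|g\|_\kappa$ is small in
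terms of $\alpha$ and $\kappa$. By Lemma \ref{band}(i), $Y_\omega=Z_\omega J_\omega$ is an
isometry of $\ell^2(\ZZ^d)$ onto the range of $P_\omega$. So the restriction of $H_\omega$
to this range is unitarily equivalent to
$$M_\omega=Y_\omega^*H_\omega Y_\omega=J_\omega^*A_\omega J_\omega .$$
From (\ref{relabel}) and (\ref{cov}) we get, for the left limits as well,
\begin{equation}\label{Mcov}
\|M_\omega\|_\sigma\le C,\qquad
M_{\omega+\tau(\gamma)}=T_{\pi(\gamma)}M_\omega T_{-\pi(\gamma)} .
\end{equation}

\subsection{Constructing the flip}

The operators $H_0$ and $H_{0-}$ are always conjugate by the reflection $R$. Transparency
allows us to replace $R$, on the band, by an operator which differs appreciably from the
identity only near the origin.

\begin{proposition}\label{flip}
There is a unitary $w$ with $M_0w=wM_{0-}$ and $[w-1]_\sigma\le C\eps$.
\end{proposition}
\head{Proof}
The operator $\Pi=\frac12P_*(1-R)$ is an orthogonal projection commuting with $H_*$. A
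vector $\phi$ in its range has $\phi(0)=-\phi(e)$, and by (\ref{transp}) also
$\phi(0)=\phi(e)$. So it vanishes at both sites. This gives
$H_{0-}\Pi=H_*\Pi$. The right side is self-adjoint, so $\Pi$ commutes with $H_{0-}$.
On the range of $\Pi$ the spectrum of $H_{0-}$ lies in $(\frac12,\frac32)$, hence
$\Pi P_{0-}=\Pi$.

It follows that the unitary $W=R(1-2\Pi)$ satisfies $WH_{0-}=H_0W$. Therefore
$w=Y_0^*WY_{0-}$ is unitary and $M_0w=wM_{0-}$. Using $R\Pi=-\Pi$ and $2\Pi=P_*-RP_*$, we
find
\begin{equation}\label{key}
WP_{0-}=RP_{0-}+2\Pi=P_*+R\,(P_{0-}-P_*).
\end{equation}

Let $E_{mn}$ be the matrix unit which sends $\delta_n$ to $\delta_m$. We write
$B\equiv B'$ if $[B-B']_\kappa\le C\eps$. By Lemma \ref{band}(iii) and (\ref{norms}),
$$P_{0-}\equiv P_*+E_{ee},\qquad Z_{0-}\equiv Z_*+E_{ee},\qquad Z_0\equiv Z_*+E_{00}.$$
Since $[RB]_\kappa\le \ee^\kappa[B]_\kappa$, formula (\ref{key}) yields
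$WP_{0-}\equiv P_*+E_{0e}$. Consequently
$$Z_0^*WZ_{0-}=Z_0^*(WP_{0-})Z_{0-}\equiv(Z_*^*+E_{00})(P_*+E_{0e})(Z_*+E_{ee}).$$
We expand the product. One term is $Z_*^*P_*Z_*=\chi_*$. Each of the other seven contains
a matrix unit, so in these terms Lemma \ref{band}(ii) lets us replace $Z_*$, $Z_*^*$ and
$P_*$ by $\chi_*$. As $\chi_*$ vanishes at $0$ and $e$, we arrive at
$$Z_0^*WZ_{0-}\equiv\chi_*+E_{0e}.$$
By Lemma \ref{flipset}, $J_0^*(\chi_*+E_{0e})J_{0-}=1$. The label of a site $n$ of $S_0$ or
$S_{0-}$ has length at most $2|n|$, so $[J_0^*BJ_{0-}]_\sigma\le[B]_\kappa$ for every $B$.
This proves the estimate.
\QED

For $t=\tau(\gamma)$ we put $\pi_t=\pi(\gamma)$ and $w_t=T_{\pi_t}wT_{-\pi_t}$. We call
these numbers $t$ the {\em flip times}. By (\ref{Mcov}),
\begin{equation}\label{jump}
M_tw_t=w_tM_{t-} .
\end{equation}
The flip times are dense in $\RR$. Those with a given value of $\pi_t$, however, form an
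arithmetic progression of difference $\alpha_1$. An interval of length at most $1$ contains
at most $q=\lfloor1/\alpha_1\rfloor+1$ of them.

\subsection{Constructing the translations}

\begin{lemma}\label{product}
Let $I$ be a bounded interval. For a finite set $F=\{t_1<\dots<t_p\}$ of flip times in $I$
put $U_F=w_{t_p}\cdots w_{t_1}$. As $F$ exhausts the flip times in $I$, the operators $U_F$
converge strongly to a unitary $U(I)$. If $I$ has length at most $1$, then:
\begin{enumerate}
\item[(i)] $\|U(I)-1\|_\sigma\le C\eps$.
\item[(ii)] If $|\pi_t|>L$ for all flip times $t\in I$, then
$\|(U(I)-1)\phi\|\le C\ee^{-cL}\|\phi\|_\sigma$.
\end{enumerate}
\end{lemma}
\head{Proof}
After subdividing, we may assume that $I$ has length at most $1$. Let $B$ be the matrix
with entries $B(m,n)=\sum_{t\in I}|(w_t-1)(m,n)|$. Then
$B(n+k,n)\le q\sum_j|(w-1)(j+k,j)|$, and so
$$\|B\|_\sigma\le q\,[w-1]_\sigma\le C\eps\le\tfrac12 .$$
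Consider the series
$$U(I)-1=\sum_{k\ge1}\ \sum_{t_1<\dots<t_k}(w_{t_k}-1)\cdots(w_{t_1}-1),$$
taken over flip times in $I$. Entry by entry it is absolutely dominated by
$\sum_{k\ge1}B^k$. This gives (i). The operator $U_F-1$ is the part of the series with all
$t_i\in F$. By dominated convergence, $U_F\delta_n\to U(I)\delta_n$ and
$U_F^*\delta_n\to U(I)^*\delta_n$ in $\ell^1$. Thus $U_F$ and $U_F^*$ both converge
strongly, and $U(I)$ is unitary.

For (ii), note that $|\phi(n+j)|\le\|\phi\|_\sigma\ee^{\sigma|n|-\sigma|j|}$. Hence the
$\ell^1$-norm of $B|\phi|$ is at most
$$q\,[w-1]_\sigma\|\phi\|_\sigma\sum_{|j|>L}\ee^{-\sigma|j|}.$$
By the domination, the $\ell^1$-norm of $(U(I)-1)\phi$ is at most twice as large.
\QED

For $a\le b$ put $U(b,a)=U((a,b])$ and $U(a,b)=U(b,a)^*$. The corresponding identities for
finite products show that, for all real $a,b,b'$,
\begin{equation}\label{cocycle}
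\begin{gathered}
U(b',b)\,U(b,a)=U(b',a),\\
U(b+\tau(\gamma),a+\tau(\gamma))=T_{\pi(\gamma)}U(b,a)T_{-\pi(\gamma)} .
\end{gathered}
\end{equation}

\begin{proposition}\label{slide}
$M_b\,U(b,a)=U(b,a)\,M_a$ for all $a,b\in\RR$.
\end{proposition}
\head{Proof}
By (\ref{cocycle}) we may assume that $0<b-a\le1$. In this proof the constants may depend on
$a$ and $b$. Let $L$ be large, and call a flip time $t\in(a,b]$ {\em near} if
$|\pi_t|\le L$. There are at most $q(2L+1)^d$ near times.

We partition $(a,b]$ into the near times and the intervals between them. Each piece $I$ has
an initial phase $s$ and a final phase $s'$:
$$\begin{array}{lll}
I=\{t\}: & s=t-, & s'=t,\\
I=(t,t'): & s=t, & s'=t'-,\\
I=(t,b]: & s=t, & s'=b.
\end{array}$$
Let $I_<$ and $I_>$ be the parts of $(a,b]$ to the left and to the right of $I$. Then
\begin{equation}\label{tele}
M_bU(b,a)-U(b,a)M_a=\sum_I U(I_>)\bigl(M_{s'}U(I)-U(I)M_s\bigr)U(I_<).
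\end{equation}
The pieces $\{t\}$ contribute nothing, by (\ref{jump}). Let $I$ be one of the other pieces.
We claim that
\begin{equation}\label{far}
\|(M_{s'}-M_s)\phi\|\le C\ee^{-cL}\|\phi\|_\sigma .
\end{equation}

If $\lfloor n\cdot\alpha+\omega\rfloor$ jumps at $\omega=t$, then $t=\tau(n,l)$ with
$l=n\cdot\alpha+t$, so $|\pi_t|\le2|n|+|t|$. Since $I$ contains no near time, we conclude
that $\chi_s=\chi_{s'}$ and $N_s=N_{s'}$ on $\{|n|\le L/3\}$. By (\ref{lip}) there is
$c_1>0$ such that each label $j$ with $|j|\le c_1L$ belongs to the same site for $s$ and for
$s'$, and this site lies in $\{|n|\le L/6\}$. Lemma \ref{band}(iii) now gives
$$|(M_{s'}-M_s)(i,j)|\le C\ee^{-\kappa L/6}\qquad\text{for } |i|,|j|\le c_1L .$$
This takes care of the entries with $|j|\le c_1L/2$ and $|i|\le c_1L$. The entries with
$|j|\le c_1L/2$ and $|i|>c_1L$ form a matrix of norm at most $C\ee^{-\sigma c_1L/2}$, by
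(\ref{Mcov}). The part of $\phi$ on $\{|j|>c_1L/2\}$ has norm at most
$\ee^{-\sigma c_1L/2}\|\phi\|_\sigma$. This proves (\ref{far}).

Now apply (\ref{tele}) to a fixed $\psi\in\ell^1_\sigma$. By Lemma \ref{product}(i), the
vectors $U(I_<)\psi$ are bounded in $\ell^1_\sigma$. We write
$$M_{s'}U(I)-U(I)M_s=M_{s'}(U(I)-1)+(M_{s'}-M_s)-(U(I)-1)M_s$$
and use (\ref{Mcov}), (\ref{far}) and Lemma \ref{product}(ii). The resulting vector has
norm at most $CL^d\ee^{-cL}\|\psi\|_\sigma$. Letting $L\to\infty$ finishes the proof.
\QED

\begin{theorem}\label{hidden}
For every $\omega\in\RR$ there are commuting unitaries $X_1,\dots,X_d$ which commute with
$M_\omega$ and satisfy $\|X_jT_{-e_j}-1\|_\sigma\le C\eps$.
\end{theorem}
\head{Proof}
For $\gamma\in\Gamma$ put
$$X(\gamma)=U(\omega,\omega+\tau(\gamma))\,T_{\pi(\gamma)} .$$
By (\ref{cocycle}), $X(\gamma)X(\gamma')=X(\gamma+\gamma')$, so these unitaries commute.
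By (\ref{Mcov}) and Proposition \ref{slide},
$$X(\gamma)M_\omega
=U(\omega,\omega+\tau(\gamma))\,M_{\omega+\tau(\gamma)}T_{\pi(\gamma)}
=M_\omega X(\gamma).$$
Take $\gamma_1=(0,1)$, and $\gamma_j=(e_j,0)$ for $j\ge2$. Then $\pi(\gamma_j)=e_j$ and
$|\tau(\gamma_j)|\le1$. By Lemma \ref{product}(i), the operators $X_j=X(\gamma_j)$ satisfy
the estimate.
\QED

\section{Applications}

\subsection{An absolutely continuous band}

\begin{theorem}\label{main}
Let $h^0$ be a seed. There are constants $v_0$ and $C_0$, depending on $\alpha$, $\kappa$
and $h^0$, with the following property. For every real $v$ with $|v|\ge v_0$ there is a
hopping $h$ with
$$\|h-h^0\|_\kappa\le C_0/|v|$$
such that, for every $\omega\in\RR$, the part of $K_h+v\chi_\omega$ in the window
$|E-v|<|v|/2$ is unitarily equivalent to multiplication by a non-constant real analytic
function $\lambda$ on $L^2(\TT^d)$.

In particular, the spectrum in this window is a non-degenerate interval and is purely
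absolutely continuous. The interval does not depend on $\omega$, and its density of states
measure is $\alpha_1$.
\end{theorem}
\head{Proof}
Fix $n_0\in S$ and a seed $b$ as in Lemma \ref{linear}(ii). Put $c_0=\|h^0\|_\kappa+1$, and
let $D>0$ be a constant to be chosen below. One of the two seeds $h^0/v$ and
$h^0/v+Db/v^2$, call it $g^0$, satisfies $|g^0(n_0)|\ge D/(2v^2)$. For
$|v|\ge D\|b\|_\kappa$ we have $\|g^0\|_\kappa\le c_0/|v|$. If $|v|$ is large, Proposition
\ref{solve} gives a transparent $g$ with
$$\|g\|_\kappa\le2c_0/|v|,\qquad\|g-g^0\|_\kappa\le Cc_0^2/v^2 .$$
Put $h=vg$. Then $\|h-h^0\|_\kappa\le(D\|b\|_\kappa+Cc_0^2)/|v|$ and
$K_h+v\chi_\omega=vH_\omega$. The part of this operator in the window is unitarily
equivalent to $vM_\omega$. By Theorem \ref{hidden} and Proposition \ref{bloch}, for large
$|v|$ it is unitarily equivalent to multiplication by a real analytic function $\lambda$.

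We must show that $M_\omega$ is not a scalar. The numbers $\{m\cdot\alpha+\omega\}$ are
dense in $[0,1]$, so one of them is smaller than $\alpha_1-\{n_0\cdot\alpha\}$. For this
$m$, both $m$ and $m+n_0$ lie in $S_\omega$. Hence $A_\omega(m+n_0,m)$ is an off-diagonal
entry of $M_\omega$. By Lemma \ref{band}(ii),
$$|A_\omega(m+n_0,m)|\ge|g(n_0)|-C\|g\|_\kappa^2\ge(D/2-Cc_0^2)/v^2 ,$$
where $C$ does not depend on $D$. We choose $D$ so that the right side is positive. Then
$\lambda$ is not constant.

The spectrum in the window is the interval $\lambda(\TT^d)$. Since $\lambda$ is analytic,
$\nabla\lambda\ne0$ almost everywhere. So preimages of null sets under $\lambda$ are null
sets, which means that the spectrum is purely absolutely continuous. By Proposition
\ref{slide}, all $M_\omega$ have the same spectrum. Finally,
$Z_\omega(0,n)=Z_{\omega+n\cdot\alpha}(-n,0)$, so Lemma \ref{band}(i) gives
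$$\int_0^1P_\omega(0,0)\,d\omega=\int_0^1\sum_n|Z_\omega(-n,0)|^2\,d\omega
=\int_0^1\chi_\omega(0)\,d\omega=\alpha_1 .$$
The left side is the density of states measure of the interval.
\QED

\subsection{Ballistic transport}

\begin{proposition}\label{ballistic}
In the situation of Theorem \ref{main}, let $\psi$ belong to the spectral subspace of the
window, and put $\psi_t=\ee^{-it(K_h+v\chi_\omega)}\psi$. Then
$$\lim_{s\downarrow0}\ \limsup_{|t|\to\infty}\sum_{|n|\le s|t|}|\psi_t(n)|^2=0 .$$
\end{proposition}
\head{Proof}
Here the constants may depend on $h$, $v$ and $\omega$. Put
$\mathcal U=\mathcal FY_\omega^*$ and $f=\mathcal U\psi$, so that
$\psi_t=\mathcal U^*(\ee^{-it\lambda}f)$. By (\ref{lip}) and Lemma \ref{band}(ii),
$\|Y_\omega^*\delta_n\|_\sigma\le C\ee^{\kappa|n|}$. By Proposition \ref{bloch}(ii), the
$k$-th Fourier coefficient of $\mathcal U\delta_n$ is therefore at most
$C\ee^{\kappa|n|-c|k|}$.

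Fix $C_1>\kappa/c$, and let $Q_r$ be the projection of $L^2(\TT^d)$ onto the frequencies
$|k|\le C_1r$. The Hilbert--Schmidt norm of $(1-Q_r)\,\mathcal U\,1_{\{|n|\le r\}}$ tends to
zero as $r\to\infty$. Hence
$$\|1_{\{|n|\le s|t|\}}\psi_t\|\le\|Q_{s|t|}\,\ee^{-it\lambda}f\|+o(1)
\qquad(|t|\to\infty).$$
Let $f_1$ be smooth with support in the open set $\Omega_s=\{|\nabla\lambda|>2C_1s\}$.
Repeated integration by parts shows that the Fourier coefficients of
$\ee^{-it\lambda}f_1$ with $|k|\le C_1s|t|$ decay faster than any power of $|t|$, uniformly
in $k$. So $Q_{s|t|}\ee^{-it\lambda}f_1\to0$. Such $f_1$ are dense in $L^2(\Omega_s)$.
The upper limit in the statement is thus at most the integral of $|f|^2$ over the
complement of $\Omega_s$. This integral tends to zero with $s$, because
$\nabla\lambda\ne0$ almost everywhere.
\QED

\subsection{Examples}

Let $h_\Delta$ be the indicator function of $\{|n|=1\}$, so that $K_{h_\Delta}=\Delta$.

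\begin{corollary}\label{fib}
Let $d=1$. For every irrational $\alpha\in(0,1)$, every $\kappa>0$ and all sufficiently
large $|v|$ there are a hopping $h$ with $\|h-h_\Delta\|_\kappa\le C/|v|$ and a
non-degenerate compact interval $I$ such that the following holds for every $\omega$. The
interval $I$ is an isolated part of the spectrum of $K_h+v\chi_\omega$, and the spectrum in
$I$ is purely absolutely continuous. The density of states measure of $I$ is
$\min(\alpha,1-\alpha)$, and the conclusion of Proposition \ref{ballistic} holds on its
spectral subspace.
\end{corollary}
\head{Proof}
Let $\alpha<\frac12$. The difference $h_\Delta(n)-h_\Delta(n-1)$ vanishes unless
$n\in\{-1,0,1,2\}$. None of these points lies in $S$, since $\{-\alpha\}=1-\alpha>\alpha$
and $\{2\alpha\}>\alpha$. So $h_\Delta$ is a seed, and Theorem \ref{main} applies.

Let $\alpha>\frac12$, and let $\chi'_\omega$ be the Sturmian potential of slope $1-\alpha$.
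Then $\chi_\omega(n)=1-\chi'_\omega(1-n)$. Hence $R$ conjugates $K_h+v\chi_\omega$ into
$v+(K_h-v\chi'_\omega)$, and we are back in the first case.
\QED

\head{Example 1}
The Fibonacci potential has $\alpha=(\sqrt5-1)/2$. The band of Corollary \ref{fib} contains
about $38\%$ of all states. For this $\alpha$ the points $-2$ and $3$ do not lie in $S$, so
the indicator function of $\{\pm1,\pm2\}$ is a seed. Starting from it, Theorem \ref{main}
gives a band which contains about $62\%$ of all states.

\head{Example 2}
By Lemma \ref{flipset}, every hopping which vanishes on $S$ is a seed. Suppose that
$d\ge2$ and $\alpha_1<\alpha_j<1-\alpha_1$ for $j\ge2$. Then $h_\Delta$ vanishes on $S$. We
obtain an absolutely continuous band for a small perturbation of the Laplacian on $\ZZ^d$
plus a two-valued cut and project potential without any period.

\head{Remark}
Multiplying the operator by a constant shows that for every $v\ne0$ there is some
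exponentially decaying hopping with such a band. Large coupling is needed only relative to
the size of $h$.

\section{Non-deterministic potentials}

Sturmian potentials are deterministic. We now show that Kotani's theorem on determinism
fails as well. The mechanism is simpler: there are extended states which vanish on all
sites where the potential is random. States of this kind are known for the trimmed
Anderson model in higher dimensions; see A.~Elgart and S.~Sodin \cite{ES}. In this section
$d=1$ and $v>0$, and $\hat h(\theta)=\sum_nh(n)\ee^{in\theta}$.

\begin{lemma}\label{invisible}
Let $p$ be a real analytic, real valued and even function on $\TT$ with
$p(\theta+\pi)=-p(\theta)$. Let $\lambda(\theta)=E_0+\beta\cos4\theta$ with $E_0\in\RR$ and
$\beta>0$, and define $h$ by
$$\hat h=p+\lambda-\sqrt{v^2+p^2}.$$
If $V$ is bounded and real, and $V(n)=(-1)^nv$ for $n\notin4\ZZ$, then the absolutely
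continuous spectrum of $K_h+V$ contains $[E_0-\beta,E_0+\beta]$.
\end{lemma}
\head{Proof}
On the span of the sequences $\ee^{in\theta}$ and $(-1)^n\ee^{in\theta}$, the operator
$K_h+(-1)^nv$ acts by the matrix
$$\begin{pmatrix}\hat h(\theta)&v\\ v&\hat h(\theta+\pi)\end{pmatrix}.$$
Its larger eigenvalue is $\lambda(\theta)$. The corresponding eigenvector $(x,y)$ can be
chosen positive with $x+y=1$, and it is then continuous in $\theta$. The wave
$\psi_\theta(n)=(x+(-1)^ny)\ee^{in\theta}$ equals $\ee^{in\theta}$ for even $n$. Therefore
$\phi_\theta=\psi_\theta-\psi_{\theta+\pi/2}$ vanishes on $4\ZZ$. Since
$\lambda(\theta+\pi/2)=\lambda(\theta)$, we get
$(K_h+V)\phi_\theta=\lambda(\theta)\phi_\theta$.

For $f\in L^2(0,\pi/4)$ put $\Psi f=\int_0^{\pi/4}f(\theta)\phi_\theta\,d\theta$. The four
frequencies $\theta+j\pi/2$ of $\phi_\theta$ range over disjoint arcs. By Parseval's
formula, $\|\Psi f\|^2=\int|f|^2m\,d\theta$ with a continuous function $m>0$. So $\Psi$ is
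an isometry of $L^2((0,\pi/4),m\,d\theta)$ into $\ell^2(\ZZ)$, and
$(K_h+V)\Psi f=\Psi(\lambda f)$. Its range thus reduces $K_h+V$, and on it the operator is
unitarily equivalent to multiplication by $\lambda$.
\QED

Let $V(n)=(-1)^nv$ for $n\notin4\ZZ$, and let the $V(n)$, $n\in4\ZZ$, be independent and
equal to $\pm v$ with probability $\frac12$. Translate this sequence by an independent
uniform element of $\{0,1,2,3\}$. The resulting process $V^{(v)}$ is stationary and
ergodic, being a factor of a tower of height four over a Bernoulli shift. It takes two
values. It is not deterministic, because with probability $\frac14$ its value at $0$ is a
fresh coin toss.

\begin{theorem}\label{random}
For each of the following hoppings, the absolutely continuous spectrum of $K_h+V^{(v)}$
contains a fixed non-degenerate interval for every realization.
\begin{enumerate}
\item[(i)] $\hat h(\theta)=2\cos\theta+v-\sqrt{v^2+4\cos^2\theta}+v^{-1}\cos4\theta$. For
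every $\kappa>0$ and all large $v$, this hopping satisfies
$\|h-h_\Delta\|_\kappa\le C(\kappa)/v$.
\item[(ii)] $\hat h(\theta)=\cos4\theta-v\,\ee^{2\cos\theta}$. For every $v>0$, this hopping
satisfies $|h(n)|\le C(v)/|n|!$.
\end{enumerate}
\end{theorem}
\head{Proof}
We apply Lemma \ref{invisible}. In (i) take $p=2\cos\theta$, $E_0=v$ and $\beta=1/v$. The
estimate follows by expanding $v\sqrt{1+p^2/v^2}$ in the convolution algebra
$\ell^1_\kappa$. In (ii) take $p=-v\sinh(2\cos\theta)$, $E_0=0$ and $\beta=1$. The $n$-th
Fourier coefficient of $\ee^{2\cos\theta}$ is $\sum_{k\ge0}1/(k!\,(k+|n|)!)\le \ee/|n|!$.
\QED

\appendix
\section{Basic facts on band projections}

\head{Proof of Lemma \ref{band}}
Let $x$ and $y$ be non-commuting letters subject to $x^2=x$. Every word has the form
$z=x^{i_0}yx^{i_1}\cdots yx^{i_k}$ with $i_j\in\{0,1\}$, and we call $k=k(z)$ its degree.
The series $\sum_zc_zz$ with finite norm $\sum_z|c_z|\,100^{-k(z)}$ form a Banach algebra
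$\mathcal B$. Put $\eps_0=1/200$. For $\eps\le\eps_0$, the substitution $x=\chi$, $y=K_g$ is
a contractive homomorphism from $\mathcal B$ to the matrices with norm $\|\cdot\|_\kappa$.

On the circle $|\zeta-1|=\frac12$, the element
$r(\zeta)=(\zeta-x)^{-1}=\zeta^{-1}+x/(\zeta(\zeta-1))$ has norm at most $6$. Hence
$$\mathbf P=\frac1{2\pi i}\oint\sum_{k\ge0}r(\zeta)\bigl(y\,r(\zeta)\bigr)^k\,d\zeta$$
lies in $\mathcal B$, and $\|\mathbf P-x\|\le3\sum_{k\ge1}(6/100)^k<\frac15$. By the Riesz
formula, the substitution turns $\mathbf P$ into $P$. Since
$x(1-\mathbf P)x=x(x-\mathbf P)x$ has norm less than $\frac15$, the binomial series for the
inverse square root in (\ref{PZA}) converges in $\mathcal B$. So $P$, $Z$, $Z^*$ and $A$ all
arise by substitution from fixed elements of $\mathcal B$. For each of these elements,
\begin{equation}\label{tail}
\sum_{k(z)\ge j}(k(z)+1)\,|c_z|\,\eps^{k(z)}\le C\eps^j\qquad(j=1,2).
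\end{equation}

A residue computation shows that, up to terms of degree at least two,
$$P=\chi+\chi K_g(1-\chi)+(1-\chi)K_g\chi .$$
To the same order we then have $\chi(1-P)\chi=0$, $Z=\chi+(1-\chi)K_g\chi$ and
$A=\chi+\chi K_g\chi$. Together with (\ref{tail}) this proves (ii).

For (iii), replace the factors $\chi$ by $\tilde\chi$ one at a time in each word of degree
$k\ge1$. There are at most $k+1$ such factors, so (\ref{tail}) with $j=1$ applies. For
(iv), note that $\Phi$ contains only words of degree at least two. Replace the factors $K_g$
by $K_{\tilde g}$ one at a time, and use (\ref{tail}) with $j=2$ and
$\eps=\max(\|g\|_\kappa,\|\tilde g\|_\kappa)$.

It remains to prove (i). We have seen that $\|P-\chi\|<\frac15$. The positive operator
$G=1-\chi(1-P)\chi$ commutes with $\chi$, and $\chi G=\chi P\chi$. Hence
$Z^*Z=G^{-1/2}\chi P\chi\,G^{-1/2}=\chi$, so $Z$ is a partial isometry. Its range is the
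range of $P\chi$. This is the whole range of $P$, because $P\chi P$ is invertible there.
\QED

\end{document}
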